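# A short proof of the picture-hanging theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Demaine, Demaine, Minsky, Mitchell, Rivest and Pătraşcu turns a monotone circuit of depth $d$ into a picture hanging of length $c^d$, in linear time. We prove it by one induction that looks only at the first and last letters of a word. The proof imports no lemmas and gives length less than $10\cdot4^d$, which is optimal up to the constant factor. It also avoids a gap in the two earlier gate constructions, whose auxiliary nails can themselves be removed. We include a self-contained proof of the polynomial bound for the $k$-out-of-$n$ puzzle.

## 1. Introduction

A *picture hanging* on $n$ nails is a word $w$ in the *positive* letters $x_1,\dots,x_n$ and the *negative* letters $x_1^{-1},\dots,x_n^{-1}$. Its *length* $|w|$ is its number of letters.

Let $S\subseteq\{1,\dots,n\}$ be the set of nails that remain. Write $w|_S$ for the reduced word obtained by deleting all letters with index outside $S$ and cancelling adjacent inverse letters for as long as possible. The map $w\mapsto w|_S$ is a homomorphism of free groups. The picture *falls* if $w|_S=1$, and *hangs* otherwise.

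Let the Boolean variable $r_i$ say that nail $i$ is removed. The *fall function* of $w$ is the function of $r_1,\dots,r_n$ that says whether the picture falls. It is monotone. It is not the constant $0$, since every picture falls when all nails are removed.

**Theorem 1.** *Every monotone Boolean function $f$ of $n$ variables, other than the constant $0$, is the fall function of a picture hanging on $n$ nails. If $f$ is computed by a depth-$d$ circuit of two-input AND and OR gates, the hanging can be taken to have length at most*
$$10\cdot4^d-9\cdot2^d\ \le\ 22^d,$$
*and can be computed from the circuit in time linear in its length. In particular, functions in $\mathrm{mNC}^1$ have hangings of polynomial length.*

**Corollary 2.** *For $1\le k\le n$, there is a hanging on $n$ nails, of length $n^{O(1)}$, that falls exactly when at least $k$ nails are removed.*

These are Theorems 3 and 7 of [2], the first with a sharper bound.

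### Previous work

Demaine et al. [2] simulate gates using two lemmas on equations in free groups, due to Mal'tsev and Gurevich and quoted from [5]. Their OR gate has 1,078 terms, of which 256 are copies of the inputs, so their length bound is about $256^d$. They deduce Corollary 2 using the AKS sorting network [1].

The simplest previous arguments I know are Wästlund's [8]. He gives two proofs of existence.

* The first takes, for each minimal set of nails that should hold the picture, an iterated commutator of those nails, and multiplies these words. It gives no bound of the form $c^d$.
* The second simulates gates by the product and commutator of $x^Mpx^{-M}$ and $y^Mqy^{-M}$. Here $x,y$ are two generators, and $M$ is chosen by counting letters in the input words $p,q$.

With a similarly padded majority gate and Valiant's probabilistic method [6], he derives length $O(n^{7.004})$ in Corollary 2. Verhoeff [7] gives short explicit solutions for special thresholds, and sufficient conditions for unpadded gates to work.

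Gartside and Greenwood [3] proved that a hanging that falls exactly when at least one of $n$ nails is removed has length $\Omega(n^2)$. Taking $n=2^d$ shows that the order $4^d$ in Theorem 1 is best possible.

### What is new

The gate-by-gate plan comes from [2]. The use of commutators goes back to Fitzgerald and Taylor (see [2]), and conjugating the inputs to prevent cancellation is Wästlund's idea.

The new step is to conjugate one input by **the product of all the generators involved**, and the other by **the same product in reverse order**. Whichever nails are removed, these two products begin with different letters, provided two of the nails remain. A short prefix handles the case of one remaining nail. An invariant on the signs of the first and last letters then makes the verification immediate.

This replaces the lemmas of Mal'tsev and Gurevich, and also Wästlund's exponent $M$ and its cancellation count. The only fact needed about free groups is that each element has a unique reduced form. Moreover, both earlier gate constructions, as written, can fail when their auxiliary nails are removed (Section 4). The present one works for every set of remaining nails.

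Section 2 is the entire proof of Theorem 1.

## 2. Proof of Theorem 1

The constant $1$ is realized by the empty word. Every nonconstant monotone function is an OR of ANDs of variables, so we may assume that a circuit for $f$ is given.

Interchange AND with OR, replace each $r_i$ by $z_i=\neg r_i$, and unfold the circuit into a formula $C$ of the same depth. Let $C(S)$ be its value when $z_i=1$ exactly for $i\in S$. By De Morgan's laws, we need a word that hangs on $S$ if and only if $C(S)=1$.

### Construction

Put $w(z_i)=x_i$. If $C=A\vee B$ or $C=A\wedge B$, let $V$ be the set of indices of the variables occurring in $C$, and let

* $s$ be the product of the $x_i$ with $i\in V$, in increasing order;
* $t$ be the same product in decreasing order;
* $u$ be the product of the $x_i$ with $i\in V$ and $C(\{i\})=1$, in increasing order.

With $P=s\,w(A)\,s^{-1}$ and $Q=t\,w(B)\,t^{-1}$, define
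$$\boxed{\;w(A\vee B)=PQ,\qquad w(A\wedge B)=u\,PQP^{-1}Q^{-1}.\;}$$
Only letters with index in $V$ occur in $w(C)$.

### Correctness

Call a reduced word *good* if it begins with a positive letter and ends with a negative letter, or if it equals $x_i^e$ for some $i$ and some $e\ge1$. We use one observation.

> $(*)$ Let $g$ be good, and let $v=x_a\cdots$ be a product of two or more positive letters, all distinct. Then $vgv^{-1}$ has reduced form $x_a\cdots x_a^{-1}$, and hence so does its inverse.

Indeed, nothing cancels in $vgv^{-1}$ unless $g=x_i^e$ and $v=v'x_i$. In that case the reduced form is $v'x_i^ev'^{-1}$, and $v'$ still begins with $x_a$.

**Claim.** *If $C(S)=0$, then $w(C)|_S=1$. If $C(S)=1$, then $w(C)|_S$ is good, and in particular is not $1$.*

*Proof.* We use induction on $C$. The claim is clear for a variable.

Suppose $C(S)=0$. For $C=A\vee B$, both $P|_S$ and $Q|_S$ are $1$. For $C=A\wedge B$, at least one of them is $1$, and $u|_S=1$ by monotonicity. In both cases $w(C)|_S=1$.

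Suppose $C(S)=1$. Then $S\cap V$ is nonempty. Let $a$ be its least element and $b$ its greatest.

*Case $a=b$.* All the restricted words are powers of $x_a$, so they commute. Thus $w(A\vee B)|_S=w(A)|_S\,w(B)|_S$, which is a positive power of $x_a$ by induction. For $C=A\wedge B$ we get $w(C)|_S=u|_S=x_a$, because $C(\{a\})=C(S)=1$.

*Case $a<b$.* Apply $(*)$ with $v=s|_S$ and with $v=t|_S$. The words $P^{\pm1}|_S$ have the form $x_a\cdots x_a^{-1}$ if $A(S)=1$, and are empty otherwise. The words $Q^{\pm1}|_S$ have the form $x_b\cdots x_b^{-1}$ if $B(S)=1$, and are empty otherwise. So $w(C)|_S$ is a nonempty alternating product of blocks of these two forms, possibly preceded by positive letters from $u$. Since $a\ne b$, nothing cancels. The word begins with a positive letter and ends with a negative one. ∎

### Length

Let $L_d$ be the greatest length of $w(C)$ for a formula of depth at most $d$. A gate uses at most four copies of its input words or their inverses, and at most $9|V|\le9\cdot2^d$ further letters. Therefore
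$$L_0=1,\qquad L_d\le4L_{d-1}+9\cdot2^d,$$
and induction gives $L_d\le10\cdot4^d-9\cdot2^d$.

### Running time

As usual, an operation on an index or pointer has unit cost. For each gate that feeds the output, compute the sorted lists $V$ and $U=\{i:C(\{i\})=1\}$. Each is the union or intersection of the corresponding lists of the two inputs, so this takes time $O(|V|)$.

Now print $w(C)$ recursively, with a flag saying whether the word or its inverse is wanted. Apart from its recursive calls, a call at a gate takes time $O(|V|)$ and prints at least $|V|$ letters. Every gate is called at least once. So the total time, including the computation of the lists, is $O(|w(C)|)$.

This proves Theorem 1. ∎

**Remark (existence alone).** If no depth bound is wanted, one can simply add one nail at a time; compare the one-step extension for thresholds in [7]. Let $H(S)$ be a monotone hanging condition with $H(\emptyset)=0$. For $n=0$, take the empty word. For $n\ge1$, let $w_0$ realize $T\mapsto H(T)$ on the first $n-1$ nails. If $H(\{n\})=1$, take $w_0x_n$. Otherwise let $w_1$ realize $T\mapsto H(T\cup\{n\})$ on the first $n-1$ nails, and take
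$$w_0\,x_nw_1x_n^{-1}w_1^{-1}.$$
Without nail $n$, this equals $w_0$. With nail $n$, the letters $x_n^{\pm1}$ survive unless $w_1$ falls. If $w_1$ falls, so does $w_0$ by monotonicity, and hence so does the whole word.

## 3. Proof of Corollary 2

We need a monotone formula of depth $O(\log n)$ for the condition $|S|\ge n-k+1$. The construction is Valiant's [6], in the majority-of-three form used in [4, 8]. We analyse it in one phase by tracking $4\varepsilon(1-\varepsilon)$, the squared Bhattacharyya parameter familiar from coding theory.

Form a list of $2n-1$ entries: the variables $z_1,\dots,z_n$, then $k-1$ ones and $n-k$ zeros. For every $S$, the majority value of this list is the required answer. Take a complete ternary tree of majority gates of height $h$, and label its leaves independently with uniformly random entries of the list.

Fix $S$. Let $\varepsilon_j$ be the probability that a node at height $j$ gives the wrong answer. Then $\varepsilon_0\le(n-1)/(2n-1)$, and
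$$\varepsilon_{j+1}=\varepsilon_j^2(3-2\varepsilon_j),\qquad 1-\varepsilon_{j+1}=(1-\varepsilon_j)^2(1+2\varepsilon_j).$$
In particular, $\varepsilon_j\le1/2$ for all $j$. So $\beta_j=4\varepsilon_j(1-\varepsilon_j)$ satisfies
$$\varepsilon_j\le\beta_j,\qquad \beta_0\le1-\frac1{4n^2},\qquad \beta_{j+1}=\beta_j^2\,\frac{3+\beta_j}{4}\le\beta_j^2. \tag{1}$$
For $h=\lceil\log_2(4n^3)\rceil$ this gives $\varepsilon_h\le\exp\bigl(-2^h/(4n^2)\bigr)\le e^{-n}$. There are only $2^n$ sets $S$, so some labelling is correct for all of them.

Replace each gate $\operatorname{maj}(A,B,D)$ by $(A\wedge B)\vee\bigl((A\vee B)\wedge D\bigr)$. Simplify away the constants, which is possible because the function is nonconstant. The resulting formula has depth at most $3h$, so Section 2 gives a hanging of length at most $10\cdot4^{3h}=O(n^{18})$. ∎

The appendix lowers the exponent to Wästlund's $7.004$. For a deterministic construction, one can instead apply Theorem 1 to the AKS network, as in [2].

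## 4. The gap in the earlier gates

This section is not used in the proofs. The earlier gate lemmas concern a free group in which the auxiliary generators are present. They suffice if those generators are extra nails that are never removed. In the theorem, however, every nail can be removed. Write $[p,q]=pqp^{-1}q^{-1}$.

**The gates of [2].** In the convention where true means "falls", equations (2) and (3) of the arXiv version define
$$\mathrm{AND}(p,q)=p^2x_1p^2x_1^{-1}(qx_2qx_2^{-1})^{-2},$$
$$\mathrm{OR}(p,q)=\mathrm{AND}\bigl(\mathrm{AND}(K_{1,1},K_{1,-1}),\ \mathrm{AND}(K_{-1,1},K_{-1,-1})\bigr),$$
where $K_{\sigma,\tau}=[\,px_1^{\sigma}px_1^{-\sigma},\ qx_2^{\tau}qx_2^{-\tau}\,]$.

Remove nails 1 and 2. Then $\mathrm{AND}(p,q)$ becomes $p^4q^{-4}$, and the four words $K_{\sigma,\tau}$ become equal. Hence $\mathrm{OR}(p,q)$ falls, whatever $p$ and $q$ are. This is the wrong outcome for
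$$f=(r_1\wedge r_2\wedge r_3)\vee(r_4\wedge r_5\wedge r_6),$$
and choosing a different pair of auxiliary nails does not help.

**The gates of [8].** The word $[x^Mpx^{-M},\,y^Mqy^{-M}]$ is meant to hang whenever both $p$ and $q$ hang. Take $p=x_1x_3$, $q=x_2x_3$ and $S=\{3\}$, an example used in [7] for the unpadded commutator. Both inputs hang. The output is a commutator in a cyclic group, so it falls for every choice of $x$, $y$ and $M$. This is the case that our prefix $u$ handles.

The failure is not confined to one remaining nail. It also occurs for $x=x_1$, $y=x_2$, $p=x_1[x_3,x_4]$, $q=x_2[x_3,x_4]$ and $S=\{3,4\}$. The majority gate of [8] uses the same kind of padding. Wästlund's first existence proof is unaffected.

## Appendix. The exponent 7.004

The same conjugators also repair Wästlund's majority gate, and so establish his bound. For $C=\operatorname{maj}(A,B,D)$, define $V,s,t,u,P,Q$ as in Section 2. Put $R=t\,w(D)\,t^{-1}$ and
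$$w(C)=u\cdot s(PQ)s^{-1}\cdot R\cdot s(P^{-1}Q^{-1})s^{-1}\cdot R^{-1}.$$
The Claim extends to this gate. Restrict all words to $S$.

* If $C(S)=0$, then $u=1$ and at most one of $P,Q,R$ is nontrivial. So the word is $1$.
* If $C(S)=1$ and $a=b$, everything commutes, and the word is $u=x_a$.
* If $C(S)=1$, $a<b$ and $D(S)=1$, then $PQ$ and $P^{-1}Q^{-1}$ are good. By $(*)$, the four factors after $u$ alternate between the forms $x_a\cdots x_a^{-1}$ and $x_b\cdots x_b^{-1}$. So the word is good.
* If $C(S)=1$, $a<b$ and $D(S)=0$, then $A(S)=B(S)=1$ and $[P,Q]$ is good. The word is $u\,s[P,Q]s^{-1}$, which is good by $(*)$.

For formulas of depth at most $h$ in $\vee$, $\wedge$ and $\operatorname{maj}$, the greatest length now satisfies $L_h\le6L_{h-1}+17\cdot3^h$. Hence $L_h\le18\cdot6^h-17\cdot3^h$. Simplifying away the constants in the tree of Section 3 gives a formula of this kind.

It remains to estimate the height more carefully. Fix $S$. If $\beta_0=0$, there is no error. Otherwise put $\rho_j=1/\beta_j-1$. By (1), $\rho_0\ge1/(4n^2)$ and
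$$\rho_{j+1}=\rho_j\,\frac{(3+2\rho_j)^2}{4+3\rho_j}\ \ge\ \frac94\rho_j+\rho_j^2.$$
After $\lceil\log_{9/4}(8n^2)\rceil$ levels we have $\rho_j\ge2$. After $\lceil\log_2n\rceil$ more we have $\rho_j\ge2^n$, and so $\varepsilon_j<2^{-n}$. The union bound therefore applies at height $h=\log_{3/2}n+\log_2n+O(1)$. The resulting hanging has length
$$O(6^h)=O\bigl(n^{\log_{3/2}6+\log_26}\bigr)=O(n^{7.004}).$$
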